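\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\begin{document}
\begin{frontmatter}

\title{The Number of Fibers of Balanced Coherent Configurations}
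\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group have $n$ pairwise inequivalent transitive actions with one permutation character, of degree $m$ and rank $r$. We prove that
$\log_2 n\le \log_2 r\cdot\log_2(m/r)+o(\log_2^2m)$,
which is asymptotically sharp for $r\ge\sqrt m$. It follows that the largest number of such actions of degree at most $m$ is $m^{(1/4+o(1))\log_2m}$, and so is the largest number of number fields of degree at most $m$ with a common zeta function. Hirasaka and Sharafdini posed the combinatorial form of this question: how many fibers can a reduced balanced coherent configuration have? With no assumption on automorphisms we show that $n\le m^{2\log_2m+8}$ and $n\le m^{35\log_2(m/r)}$. These exponents are best possible up to constant factors, the second one for $r\ge\sqrt m$. The classification of finite simple groups is not used.
\end{abstract}

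\begin{keyword}
Coherent configurations \sep $(m,n,r)$-schemes \sep Permutation characters \sep Arithmetic equivalence.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let a group $G$ act transitively on each of the finite sets $\Omega_1,\dots,\Omega_n$, and suppose that these actions afford the same permutation character $\pi$. Each $\Omega_i$ then has $m=\pi(1)$ points, and $G$ has $r=\langle\pi,\pi\rangle$ orbits on each $\Omega_i\times\Omega_j$. We call $m$ the \emph{degree} and $r$ the \emph{rank}. It has been known since Gassmann that the actions need not be equivalent. Hirasaka and Sharafdini \cite{HS} asked how many inequivalent ones there can be, and they placed the question in the following combinatorial setting.

\begin{definition}
A \emph{coherent configuration}, or \emph{scheme}, is a pair $\C=(V,\R)$, where $V$ is a finite set of \emph{points} and $\R$ is a partition of $V\times V$ into \emph{basis relations}, such that:
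\begin{enumerate}
\item[(i)] the diagonal is a union of basis relations;
\item[(ii)] $\R$ is closed under transposition;
\item[(iii)] for $R,S,T\in\R$, the number $c_{RS}^T$ of points $w$ with $(u,w)\in R$ and $(w,v)\in S$ is the same for all $(u,v)\in T$.
\end{enumerate}
A \emph{fiber} is a subset of $V$ whose diagonal is a basis relation.
\end{definition}

\begin{definition}[\cite{HS}]
An \emph{$(m,n,r)$-scheme}, also called a \emph{balanced} scheme, is a scheme with $n$ fibers, all of size $m$, in which $X\times Y$ is a union of exactly $r$ basis relations for all fibers $X,Y$. It is \emph{reduced} if no basis relation is a bijection between two distinct fibers.
\end{definition}

The orbits of $G$ on pairs of points of the disjoint union of the $\Omega_i$ form an $(m,n,r)$-scheme, the \emph{2-orbit scheme}. It is reduced exactly when the actions are pairwise inequivalent. The general problem of \cite{HS} is to decide which $n$ occur for reduced schemes with given $m$ and $r$.

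The published upper bounds concern special parameters. In \cite{HS} it is shown that $n=1$ if $m<2r$, and the schemes with $m\le11$ are examined. Fibers of prime size are studied in \cite{SH}. The case $r=2$ is that of Cameron's linked symmetric designs \cite{Cam}. There $n$ is at most linear in $m$, provided that all the designs have the same parameters (see \cite{Noda,Kod}, and \cite{DMM} for the corresponding uniformity condition in higher rank). For groups, Bosma and de Smit \cite{BdS} treat the degrees up to $15$, and de Smit and Lenstra \cite{dSL} determine the degrees in which $n\ge2$ is possible for a solvable group. In the other direction, Brooks, Gornet and Gustafson \cite{BGG} used Heisenberg groups to show that $n$ can grow faster than any power of $m$. We know of no published upper bound of comparable size, even for groups.

Our first theorem holds for all reduced balanced schemes. Logarithms are to the base $2$ throughout.

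\begin{theorem}\label{THM:schemes}
Let $\C$ be a reduced $(m,n,r)$-scheme. Then the following hold:
\begin{enumerate}
\item[\rm(i)] $n\le m^{2\log m+8}$.
\item[\rm(ii)] $n\le m^{35\log(m/r)}$.
\end{enumerate}
\end{theorem}

For 2-orbit schemes we can determine the leading term.

\begin{theorem}\label{THM:groups}
For each $\varepsilon>0$ there is an $m_0$ with the following property. If a group has $n$ pairwise inequivalent transitive actions of degree $m\ge m_0$ and rank $r$ with the same permutation character, then
$$\log n\le \log r\cdot\log(m/r)+\varepsilon\log^2m.$$
\end{theorem}

The next theorem shows how sharp these bounds are. The case $t=b$ of part (i) is the example of \cite{BGG}.

\begin{theorem}\label{THM:examples}
In each of the following cases some finite $2$-group has $n$ pairwise inequivalent transitive actions of degree $m$ and rank $r$ with the same permutation character:
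\begin{enumerate}
\item[\rm(i)] $m=2^{b+t}$ and $r=2^b+2^t-1$ for integers $1\le t\le b$, with
$$\log n\ge b(t-1)\ge\log r\cdot\log(m/r)-\log m.$$
\item[\rm(ii)] $m=2^{2wt}$ and $r=2w(2^t-1)+1$ for integers $w,t\ge1$, with
$$\log n\ge\tfrac12\log(r/\log m)\cdot\log m-\log m.$$
\end{enumerate}
\end{theorem}

Consider ranks $r=m^{\alpha+o(1)}$. For group actions, the upper limit of $\log n/\log^2m$ is thus exactly $\alpha(1-\alpha)$ when $\alpha\ge1/2$. It lies between $\alpha/2$ and $\alpha(1-\alpha)$ when $\alpha<1/2$. The examples in (i) with $t\ge2$ have $n\ge m^{\frac14\log(m/r)}$, so for them the exponent in Theorem \ref{THM:schemes}~(ii) is correct up to a constant factor. Taking the maximum over $r$ answers the question of \cite{HS} asymptotically.

\begin{corollary}\label{COR:main}
As $m\to\infty$, each of the following equals $m^{(\frac14+o(1))\log m}$:
\begin{enumerate}
\item[\rm(i)] the largest number of pairwise inequivalent transitive actions of a group, of degree at most $m$, with the same permutation character;
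\item[\rm(ii)] the largest number of pairwise non-isomorphic number fields of degree at most $m$ with the same Dedekind zeta function.
\end{enumerate}
Moreover, the largest number of fibers of a reduced balanced scheme with fibers of size at most $m$ is $m^{\Theta(\log m)}$.
\end{corollary}

The constant $1/4$ also appears in the theorem of Borovik, Pyber and Shalev \cite{BPS} that a group of order $N$ has at most $N^{(1/4+o(1))\log N}$ subgroups. That theorem gives little here, since the order of a transitive group can be exponential in its degree.

The article is arranged as follows. Section \ref{Section:prelim} fixes notation and recalls a matrix norm. In Section \ref{Section:schemes} we prove Theorem \ref{THM:schemes} by studying the matrix of reciprocal valencies. This matrix has small rank, and a low entrywise power of it turns out to be close to the identity in that norm. In Section \ref{Section:groups} we prove Theorem \ref{THM:groups} by counting the random elements needed to locate a point stabilizer. Section \ref{Section:examples} contains the proofs of Theorem \ref{THM:examples} and Corollary \ref{COR:main}, and the problems that we leave open.

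\section{Preliminaries}\label{Section:prelim}

We follow the notation of \cite{HS}. Let $\C=(V,\R)$ be an $(m,n,r)$-scheme. Its set of fibers is $\Fib(\C)$, and $\R_{X,Y}$ is the set of basis relations in $X\times Y$. For $R\in\R$ put $R_{out}(x)=\{y\mid(x,y)\in R\}$ and $R_{in}(y)=\{x\mid(x,y)\in R\}$. When non-empty, these sets have size $d_R=|R|/m$, the \emph{valency} of $R$.

For $y,z\in V$ let $R(y,z)$ be the basis relation containing $(y,z)$, and put
$$S(y,z)=R(y,z)_{in}(z),\qquad d(y,z)=|S(y,z)|=d_{R(y,z)}.$$
Thus $S(y,z)$ contains $y$ and lies in the fiber of $y$. In a 2-orbit scheme it is the orbit of $y$ under the stabilizer of $z$. Since $R(y,w)$ is contained in the relational product of $R(y,z)$ and $R(z,w)$, we have
\begin{equation}\label{eq:triangle}
d(y,z)=d(z,y),\qquad d(y,w)\le d(y,z)\,d(z,w).
\end{equation}
We call $F\subseteq V$ \emph{separated} if $d(y,z)\ge2$ for all distinct $y,z\in F$.

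\begin{lemma}\label{Lemma:transversal}
Let $\C$ be reduced and $x\in V$. There is a separated set $F$, consisting of one point from each fiber, with $d(x,y)\le m/r$ for all $y\in F$.
\end{lemma}

\begin{proof}
Let $X$ be the fiber of $x$. For each fiber $Y$ the $r$ valencies in $\R_{X,Y}$ add up to $m$, so some $y\in Y$ has $d(x,y)\le m/r$. The points so chosen are separated because $\C$ is reduced.
\end{proof}

We write $e_v$ $(v\in V)$ for the standard basis of $\CC^V$, and $\one_S=\sum_{v\in S}e_v$. The adjacency matrices $A_R$ span the adjacency algebra $\A\subseteq\Mat_V(\CC)$, which is closed under the conjugate transpose $*$. Let $\p(\C)$ be its set of central primitive idempotents. For $P\in\p(\C)$ the algebra $\A P$ is $*$-isomorphic to $\Mat_{n_P}(\CC)$, and its irreducible module occurs $m_P$ times in $\CC^V$. By \cite[Theorem 1.1]{HS}, each $n_P$ is a positive multiple of $n$. Since $\sum_Pm_Pn_P=mn$, we obtain
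\begin{equation}\label{eq:multiplicities}
\sum_{P\in\p(\C)}m_P\le m.
\end{equation}

Let $M$ be a matrix with rows and columns indexed by a finite set $F$. Its \emph{factorization norm} (see \cite{LS}) is
$$\gamma(M)=\inf\ \max_y\|a_y\|\cdot\max_z\|b_z\|,$$
the infimum being over all families of vectors in a finite-dimensional Hilbert space with $M(y,z)=\langle b_z,a_y\rangle$. We use the following standard facts, which are obtained by rescaling the vectors and taking orthogonal sums.
\begin{enumerate}
\item[(N1)] $\gamma$ is a norm, and it is invariant under transposition.
\item[(N2)] $\gamma$ does not increase on passing to a principal submatrix, or on replacing some rows and columns by zero.
\item[(N3)] The norm of a block diagonal matrix is the largest norm of a block.
\end{enumerate}
We denote the entrywise product by $\circ$ and entrywise powers by $M^{\circ k}$.

\begin{lemma}\label{Lemma:rank}
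We have $\rank M\ge(1-\gamma(I-M))\,|F|$.
\end{lemma}

\begin{proof}
Write $I-M=A^*B$, where $A$ and $B$ have columns $a_y$ and $b_z$. Let $\Pi$ be the orthogonal projection onto $\ker M$. By the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm,
$$|F|-\rank M=\tr(A^*B\Pi)\le\|A\|_{2}\|B\|_{2}\le|F|\max_y\|a_y\|\max_z\|b_z\|.$$
Now take the infimum.
\end{proof}

\section{Bounds for reduced $(m,n,r)$-schemes}\label{Section:schemes}

In this section $\C=(V,\R)$ is an $(m,n,r)$-scheme. If $m=1$, a separated set has at most one point, so we assume that $m\ge2$.

Bounding a set through the rank of entrywise powers is a classical idea \cite{DGS,Alon}. It usually requires the off-diagonal entries to be very small or to take few values, and we have neither property. In their place we use the fact that the vectors in the following lemma are constant on their supports.

\begin{lemma}\label{Lemma:model}
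There are a Hilbert space $\B$ with $\dim\B\le m^2$, unit vectors $t_z\in\B$ $(z\in V)$, and linear maps $T_y:\B\to\CC^V$ $(y\in V)$ of operator norm at most $1$, such that
$$T_yt_z=\frac{\one_{S(y,z)}}{d(y,z)}\qquad(y,z\in V).$$
\end{lemma}

\begin{proof}
Let $\B$ be the commutant of $\A$ in $\Mat_V(\CC)$. By (\ref{eq:multiplicities}), $\dim\B=\sum_Pm_P^2\le m^2$. The matrix $\Theta=\sum_P(m_P/n_P)P$ is positive definite and commutes with both $\A$ and $\B$. We give $\B$ the inner product $\tr(\Theta BC^*)$.

Consider an orthonormal basis $(U_i)$ of $\A$ for the ordinary inner product $\tr(BC^*)$. The sum $\sum_iU_i^*U_i$ does not depend on the choice of this basis. One choice consists of the matrices $A_R/\sqrt{|R|}$. Another consists of the matrix units of the algebras $\A P$, divided by $\sqrt{m_P}$. Comparing them gives
$$\sum_{R\in\R}\frac{A_R^*A_R}{|R|}=\sum_P\frac{n_P}{m_P}P=\Theta^{-1}.$$

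Let $E_z$ be the orthogonal projection of $\CC^V$ onto $\A e_z$. As $\A$ is closed under $*$, we have $E_z\in\B$. The non-zero vectors $A_Re_z=\one_{R_{in}(z)}$ form an orthogonal basis of $\A e_z$, with squared lengths $|R|/m$. Hence $E_ze_y=\one_{S(y,z)}/d(y,z)$, and for every $B\in\B$,
$$\tr(\Theta BE_z)=\sum_{R\in\R}\frac m{|R|}\langle\Theta BA_Re_z,A_Re_z\rangle=m\langle Be_z,e_z\rangle.$$
Taking $B=I$ shows that $\|E_z\|^2=m$. Since $\Theta B^*B$ is positive semidefinite, the same identity gives
$$m\|Be_y\|^2=\tr(\Theta B^*BE_y)\le\tr(\Theta B^*B)=\|B\|^2.$$
So we may take $t_z=E_z/\sqrt m$ and $T_yB=\sqrt m\,Be_y$.
\end{proof}

Given $F\subseteq V$, let $K$ be the $F\times F$ matrix with $K(y,z)=1/d(y,z)$. By Lemma \ref{Lemma:model}, $K^{\circ k}(y,z)=\langle t_z^{\otimes k},(T_y^*e_y)^{\otimes k}\rangle$. The vectors $t_z^{\otimes k}$ lie in the $k$th symmetric power of $\B$, so
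\begin{equation}\label{eq:rankK}
\rank K^{\circ k}\le\binom{m^2+k-1}{k}\le m^{2k}.
\end{equation}

\begin{lemma}\label{Lemma:flat}
Let $k\ge1$. For each $y\in F$ let $N_y\subseteq V\setminus\{y\}$ be a set of size at most $s$. Then the $F\times F$ matrix with entries
$$|N_y\cap S(y,z)|\;d(y,z)^{-k}$$
has factorization norm at most $\sqrt{s/(2^k-1)}$.
\end{lemma}

\begin{proof}
Put
$$\varphi_y=\frac1{2^k-1}\sum_{y'\in N_y}\Big((e_y+e_{y'})^{\otimes k}-e_y^{\otimes k}\Big).$$
The sum expands into $|N_y|(2^k-1)$ distinct standard basis vectors. Thus $\|\varphi_y\|^2\le s/(2^k-1)$.

Let $S=S(y,z)$. Since $y\in S$, the inner product of $\one_S^{\otimes k}$ with the summand for $y'$ is $2^k-1$ if $y'\in S$, and $0$ otherwise. The $(y,z)$-entry of our matrix is therefore
$$\langle(T_yt_z)^{\otimes k},\varphi_y\rangle=\langle t_z^{\otimes k},(T_y^*)^{\otimes k}\varphi_y\rangle.$$
Here $\|t_z^{\otimes k}\|=1$ and $\|(T_y^*)^{\otimes k}\varphi_y\|\le\|\varphi_y\|$.
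\end{proof}

\begin{lemma}\label{Lemma:telescope}
Let $F$ be separated, and suppose that $\big|\bigcup_{z\in F}S(y,z)\big|\le s$ for each $y\in F$. If $2^k\ge s$, then
$$\gamma(K^{\circ k}-I)\le(1+\sqrt2)\sqrt{s/2^k}.$$
\end{lemma}

\begin{proof}
Let $j>k$. The $(y,z)$-entry of $K^{\circ(j-1)}-K^{\circ j}$ is $(d(y,z)-1)\,d(y,z)^{-j}$. Lemma \ref{Lemma:flat} with $N_y=\bigcup_zS(y,z)\setminus\{y\}$ gives
$$\gamma\big(K^{\circ(j-1)}-K^{\circ j}\big)\le\sqrt{\frac{s-1}{2^j-1}}\le\sqrt{\frac s{2^j}}.$$
Since $F$ is separated, $K^{\circ j}\to I$ as $j\to\infty$. Summing over $j>k$ completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{THM:schemes}~(i):}
Take $F$ from Lemma \ref{Lemma:transversal} and $k=\lceil\log m\rceil+3$. Lemma \ref{Lemma:telescope} applies with $s=m$ and gives
$$\gamma(K^{\circ k}-I)\le(1+\sqrt2)/\sqrt8<6/7.$$
By Lemma \ref{Lemma:rank} and (\ref{eq:rankK}),
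$$n\le7\binom{m^2+k-1}{k}=7m^{2k}\prod_{i=1}^k\frac{m^2+i-1}{i\,m^2}.$$
As $m^2\ge4$ and $k\ge4$, the product is at most $\frac58\cdot\frac12\cdot\frac7{16}<\frac17$. Hence $n\le m^{2k}\le m^{2\log m+8}$.\hfill$\square$

\medskip
Part (ii) follows from a local statement, which we shall use again in Section \ref{Section:groups}.

\begin{proposition}\label{Prop:ball}
Let $x\in V$ and $D\ge2$. If $F$ is a separated set with $d(x,y)\le D$ for all $y\in F$, then $|F|\le m^{35\log D}$.
\end{proposition}

We prepare two lemmas. Fix $x$, let $X$ be its fiber, and write $S_y=S(x,y)$. Thus $x\in S_y\subseteq X$.

\begin{lemma}\label{Lemma:connected}
Let $d(x,y)=\delta\ge2$ and $\lambda=\lfloor2\log\delta\rfloor$. There are $R_1,\dots,R_\lambda\in\R_{X,X}$, of valency at most $\delta^2$, with the following property. Call $x''$ a \emph{neighbor} of $x'$ if $(x'',x')\in R_1\cup\dots\cup R_\lambda$. Then every point of $S_y$ can be reached from $x$ by repeatedly passing to a neighbor within $S_y$.
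\end{lemma}

\begin{proof}
For $R\in\R_{X,X}$ the number $a_R=|R_{out}(x'')\cap S_y|$ is the same for all $x''\in S_y$, being an intersection number. We have $\sum_Ra_R=\delta$. If $a_R>0$, then $d_R\le\delta^2$ by (\ref{eq:triangle}).

Let $U\subseteq S_y$, and choose $R$ with probability $a_R/\delta$. For $x''\in S_y$, the sets $R_{out}(x'')\cap S_y$ that meet $U$ cover $U$. So $R_{out}(x'')$ meets $U$ with probability at least $|U|/\delta$. Enlarge $U$ to $U'$ by adding all $x''\in S_y$ for which this happens. For some $R$ with $a_R>0$ we then have
$$1-|U'|/\delta\le(1-|U|/\delta)^2.$$
Start from $U=\{x\}$ and repeat this $\lambda$ times. Since $2^\lambda>\delta^2/2$, the proportion of $S_y$ not reached is at most $(1-1/\delta)^{2^\lambda}<e^{-\delta/2}<1/\delta$. Hence it is zero.
\end{proof}

Suppose now that $d(x,y)=\delta$ for all $y\in F$. Let $L$ be the $F\times F$ matrix with $L(y,z)=|S_y\cap S_z|/\delta$. It is a Gram matrix of vectors in $\CC^X$, so $\rank L\le m$.

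\begin{lemma}\label{Lemma:query}
With this notation the following hold:
\begin{enumerate}
\item[\rm(i)] If $y,z\in F$ and $S_y=S_z$, then $S(y,z)\subseteq S(y,x)$.
\item[\rm(ii)] Let $x'\in X$. In $K^{\circ k}\circ L$, keep the entries $(y,z)$ for which $x'$ lies in exactly one of $S_y$ and $S_z$, and replace the others by zero. The resulting matrix has factorization norm at most $2\sqrt{\delta/2^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs of $R(x,y)$ in $S_z\times S(y,z)$. By the definition of a scheme, all points of $S_z$ occur equally often as first coordinate, and all points of $S(y,z)$ occur equally often as second coordinate. The point $y$ occurs $|S_y\cap S_z|$ times. Counting the pairs in two ways gives
\begin{equation}\label{eq:double}
|R(x,y)_{out}(x')\cap S(y,z)|=d(y,z)\,L(y,z)\qquad(x'\in S_z).
\end{equation}

(i) Take $x'=x$ in (\ref{eq:double}). Here $L(y,z)=1$ and $R(x,y)_{out}(x)=S(y,x)$.

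(ii) Put $N_y=R(x,y)_{out}(x')$ if $x'\notin S_y$, and $N_y=\emptyset$ otherwise. Then $y\notin N_y$ and $|N_y|\le\delta$. If $x'\notin S_y$ and $x'\in S_z$, then (\ref{eq:double}) gives
$$(K^{\circ k}\circ L)(y,z)=|N_y\cap S(y,z)|\;d(y,z)^{-(k+1)}.$$
By Lemma \ref{Lemma:flat} and (N2), the matrix formed by these entries has norm at most $\sqrt{\delta/(2^{k+1}-1)}\le\sqrt{\delta/2^k}$. The matrix in (ii) is the sum of this matrix and its transpose.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{Prop:ball}:}
Partition $F$ according to the value $\delta=d(x,y)$ and, when $\delta\ge2$, according to a list $R_1,\dots,R_\lambda$ chosen for $y$ by Lemma \ref{Lemma:connected}. There are at most $m^{1+2\log D}$ parts. The part with $\delta=1$ has at most one point, by (\ref{eq:triangle}). Let $F'$ be any other part. From now on matrices are indexed by $F'$.

For $y\in F'$ we can find $S_y$ by asking questions of the form ``is $x'\in S_y$?''. Fix an order on $X$. Initially only $x$ is known to lie in $S_y$. At each step, ask about the first point that has not been asked about and is a neighbor of a point known to lie in $S_y$. If there is no such point, ask about $x$. The points of $S_y$ have at most $\lambda\delta^3\le\delta^4$ neighbors altogether. So by Lemma \ref{Lemma:connected} the first $q=\delta^4$ answers determine $S_y$. Each question depends only on the preceding answers.

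For $0\le i\le q$, call $y,z\in F'$ \emph{$i$-equivalent} if their first $i$ answers agree. Put
$$k=\lceil9\log\delta\rceil+5,\qquad\eta=\sqrt{\delta/2^k}\le\frac1{\sqrt{32}\,\delta^4}.$$
Let $M_i$ be obtained from $K^{\circ k}\circ L$ by keeping only the entries at $i$-equivalent pairs. Thus $M_0=K^{\circ k}\circ L$.

The matrix $M_{i-1}-M_i$ is block diagonal, with one block for each $(i-1)$-equivalence class. On such a class the $i$th question concerns a fixed point $x'$. So the block is a principal submatrix of the matrix in Lemma \ref{Lemma:query}~(ii). By (N2) and (N3),
$$\gamma(M_{i-1}-M_i)\le2\eta.$$

On a $q$-equivalence class the set $S_y$ is constant, and so all entries of $L$ there are $1$. By Lemma \ref{Lemma:query}~(i), the class satisfies the hypothesis of Lemma \ref{Lemma:telescope} with $s=\delta$. Therefore $\gamma(M_q-I)\le3\eta$. Altogether,
$$\gamma(M_0-I)\le(2\delta^4+3)\eta<1/2.$$
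Lemma \ref{Lemma:rank} and (\ref{eq:rankK}) now give $|F'|\le2\rank M_0\le2m^{2k+1}$. Since $k\le9\log D+6$, we conclude that
$$|F|\le m^{1+2\log D}\cdot m^{18\log D+14}\le m^{35\log D}.\eqno\square$$

\noindent\textbf{Proof of Theorem \ref{THM:schemes}~(ii):}
Take $F$ from Lemma \ref{Lemma:transversal}. If $m<2r$, then $d(x,y)=1$ for all $y\in F$, and $n=1$ by (\ref{eq:triangle}). Otherwise apply Proposition \ref{Prop:ball} with $D=m/r$.\hfill$\square$

\section{Actions with the same permutation character}\label{Section:groups}

Actions with the same character have the same kernel. To prove Theorem \ref{THM:groups} we may therefore assume that $G$ is finite. We write $W^B$ for the space of vectors of a module $W$ fixed by a subgroup $B$.

Part (i) of the next lemma is a familiar type of estimate (compare \cite{AR}): each random element halves the fixed space, on average. Part (ii) says that the fixed space shrinks much faster in constituents of large degree. The computation behind it extends Frobenius' formula for the average of a character over commutators.

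\begin{lemma}\label{Lemma:random}
Let $H$ be a finite group and $W$ a finite-dimensional complex $H$-module. Let $B$ be generated by $j$ independent uniformly random elements of $H$. Then the following hold:
\begin{enumerate}
\item[\rm(i)] $\EE\,(\dim W^B-\dim W^H)\le2^{-j}\dim W$.
\item[\rm(ii)] If $J$ divides $j$ and every irreducible constituent of $W$ has degree at least $J!$, then $\EE\dim W^B\le(2/J!)^{j/J}\dim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $W$ is irreducible and unitary. Let $P_U$ denote the orthogonal projection onto a subspace $U$. We have $\dim(U\cap U')\le\tr(P_UP_{U'})$. So if $U_1,\dots,U_w$ are independent random subspaces with $\EE P_{U_i}\le\theta I$, induction gives
\begin{equation}\label{eq:intersect}
\EE\dim(U_1\cap\dots\cap U_w)\le\theta^w\dim W.
\end{equation}

(i) We may assume that $W$ is non-trivial. The projection onto the fixed space of $g$ is at most $(2I+g+g^{-1})/4$, whose mean is $I/2$. Apply (\ref{eq:intersect}).

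(ii) Let $f=\dim W$, and suppose first that $B=\langle g_1,\dots,g_J\rangle$. For a permutation $\sigma$ of $\{1,\dots,J\}$ put $w_\sigma=g_{\sigma(1)}\cdots g_{\sigma(J)}$, and let $A=\frac1{J!}\sum_\sigma w_\sigma$. Since $A$ fixes $W^B$ pointwise, $\dim W^B\le\tr(AA^*)$.

We claim that $0\le\EE\tr(w_\sigma w_\tau^*)\le1$ if $\sigma\ne\tau$. In an orthonormal basis,
$$\tr(w_\sigma w_\tau^*)=\sum_{a,b}\ \prod_{i=1}^J(g_{\sigma(i)})_{a_{i-1}a_i}\ \overline{(g_{\tau(i)})_{b_{i-1}b_i}},$$
where $a=(a_0,\dots,a_J)$ and $b=(b_0,\dots,b_J)$ run over the sequences of indices with $a_0=b_0$ and $a_J=b_J$. Put $\nu=\sigma^{-1}\tau$. By Schur's orthogonality relations, a term has mean $f^{-J}$ if
$$(b_{i-1},b_i)=(a_{\nu(i)-1},a_{\nu(i)})\qquad(1\le i\le J),$$
and mean $0$ otherwise. These equations determine $b$ from $a$. If $i$ is least with $\nu(i)\ne i$, they also force $a_{i-1}=b_{i-1}=a_{\nu(i)-1}$. This leaves at most $f^J$ sequences $a$, which proves the claim.

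It follows that $\EE\dim W^B\le f/J!+1\le2f/J!$. The distribution of $B$ is invariant under conjugation, so $\EE P_{W^B}$ is a scalar by Schur's lemma. This scalar is at most $2/J!$. For general $j$, divide the elements into blocks of length $J$ and apply (\ref{eq:intersect}).
\end{proof}

For the rest of this section, $\F$ is a set of $n$ pairwise non-conjugate subgroups of index $m\ge2$ in $G$ such that all the modules $\CC[G/H]$, $H\in\F$, are isomorphic to one module $W$. Every subgroup $B\le G$ then has the same number
$$o(B)=\dim W^B$$
of orbits on each $G/H$, and $o(H)=r$ for $H\in\F$.

For $a\in G$ let $|a|_H=|HaH|/|H|$ be the size of the $H$-orbit of the point $aH$. Then
\begin{equation}\label{eq:length}
|a^{-1}|_H=|a|_H,\qquad|aa'|_H\le|a|_H\,|a'|_H.
\end{equation}
The normalizer of $H$ consists of the elements with $|a|_H=1$. Thus the following proposition says that, in a large part of $\F$, the subgroups nearly normalize one another.

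\begin{proposition}\label{Prop:normalize}
For each positive integer $u$ there is a constant $c\ge2$, depending only on $u$, with the following property. There is a subset $\F_1\subseteq\F$ with
$$|\F_1|\ge n\,m^{-(\log m)/u-c}$$
such that for all $H,H'\in\F_1$ the set $\Sigma_H=\{a\in G\mid|a|_H\le c\}$ contains a subgroup of index at most $c$ in $H'$.
\end{proposition}

\begin{proof}
Choose $J$ with $J!\ge2^{uJ+1}$. Put $f=J!$ and $\kappa=2f\cdot2^{u(2f+1)}$. Let $j$ be the least multiple of $J$ with $2^{uj}\ge4m$. Say that a subgroup $B\le H$ is \emph{good} for $H\in\F$ if:
\begin{enumerate}
\item[(a)] $W^B$ lies in the sum of the irreducible $H$-submodules of $W$ of degree less than $f$;
\item[(b)] every $\omega\in G/H$ with $|B\omega|\le2f$ satisfies $|H\omega|\le\kappa$.
\end{enumerate}

Let $B$ be generated by independent uniform elements $g_1,\dots,g_j$ of $H$. Apply Lemma \ref{Lemma:random}~(ii) to the sum of the constituents of degree at least $f$. It shows that (a) fails with probability at most $2^{-uj}m\le1/4$.

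Suppose that (b) fails at $\omega$. Then $|H\omega|>\kappa$, and the points $g_1\omega,\dots,g_j\omega$ all lie in some subset of $H\omega$ of size $2f$. These points are independent and uniform in $H\omega$. Summing over $\omega$ and over the subset, we see that (b) fails with probability at most $m^{2f+1}(2f/\kappa)^j\le1/4$.

Consequently, for each $H\in\F$, a uniformly random $j$-tuple from $G$ generates a good subgroup of $H$ with probability at least $1/(2m^j)$. By averaging, one subgroup $B$ is good for all members of a set $\F_1$ with $|\F_1|\ge n/(2m^j)$.

Let $H,H'\in\F_1$, so that $B\le H\cap H'$. Let $\Delta$ be the $H'$-orbit of the point $H\in G/H$. The $H'$-submodule $\CC[\Delta]$ of $\CC[G/H]\cong W$ is generated by a vector fixed by $B$. By (a) for $H'$, all its constituents have degree less than $f$. Counted with multiplicity, there are therefore at least $|\Delta|/f$ of them.

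The number of orbits of the point stabilizer $H\cap H'$ on $\Delta$ is the sum of the squares of the multiplicities, so it is at least $|\Delta|/f$. Fewer than $|\Delta|/(2f)$ of these orbits have more than $2f$ points. Hence at least $|\Delta|/(2f)$ points $\omega\in\Delta$ satisfy $|B\omega|\le2f$. By (b) for $H$, the set
$$U=\{a\in H'\mid|a|_H\le\kappa\}$$
has at least $|H'|/(2f)$ elements.

The set $U$ is closed under inverses and contains $1$, and $\langle U\rangle$ has index at most $2f$ in $H'$. Every element of $\langle U\rangle$ is a product of at most $6f$ elements of $U$. Indeed, suppose that a shortest word for some element is longer. Its prefixes $a_0,\dots,a_{2f}$ of lengths $0,3,\dots,6f$ give $2f+1$ disjoint sets $a_iU$ in $H'$, which is impossible. By (\ref{eq:length}), $|a|_H\le\kappa^{6f}$ for all $a\in\langle U\rangle$.

Finally $2m^j\le m^{(\log m)/u+J+3}$. So we may take $c=\kappa^{6f}$, which exceeds both $2f$ and $J+3$.
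\end{proof}

In the remaining argument, a large set $\Sigma_H$ makes random elements of $H$ expensive to specify, but it also reduces the number of them that we need. The two effects cancel exactly.

\medskip
\noindent\textbf{Proof of Theorem \ref{THM:groups}:}
Let $\F$ consist of one point stabilizer from each action, and put $D=m/r$. By Lemma \ref{Lemma:transversal} we may choose these, together with a point stabilizer $H_0$, so that
$$[H:H\cap H_0]\le D\qquad(H\in\F).$$
Fix an integer $u>2/\varepsilon$, and take $c$ and $\F_1$ from Proposition \ref{Prop:normalize}.

The quotient $|\Sigma_H|/|H|$ is the number of points of $G/H$ in $H$-orbits of size at most $c$. Let $s$ be its least value on $\F_1$, attained at $H_1$. Then $1\le s\le\min(m,cr)$. For each $H\in\F_1$ choose a subgroup $H^+\le H$ of index at most $c$ with $H^+\subseteq\Sigma_{H_1}$, and put $H^-=H^+\cap H_0$. Then
\begin{equation}\label{eq:indices}
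|\Sigma_{H_1}|\le cs\,|H^+|,\qquad[H^+:H^-]\le D,\qquad[H_0:H^-]\le cD.
\end{equation}
Put
$$p=\lceil\log(4D)\rceil,\qquad h=\lceil\log(8cm/s)\rceil.$$
Since $s\le cr$, we have $h>p$.

\smallskip
\emph{Step 1. For each $H\in\F_1$, at least half of the tuples in $(H^+)^p\times(H^-)^{h-p}$ generate a subgroup $B$ with}
\begin{equation}\label{eq:orbits}
B\le H^+\quad\text{and}\quad o(B)-o(H^+)<s/(2c).
\end{equation}

First take $g_1,\dots,g_h$ independent and uniform in $H^+$. Let $B$ be the subgroup they generate, and let $B_1=\langle g_1,\dots,g_p\rangle$. By Lemma \ref{Lemma:random}~(i) for the module $\CC[H^+/H^-]$, the group $B_1$ is intransitive on $H^+/H^-$ with probability at most $2^{-p}D\le1/4$. By the same lemma for $W$ and Markov's inequality, (\ref{eq:orbits}) fails with probability at most $2^{-h}m\cdot2c/s\le1/4$. So with probability at least $1/2$ we have both $B_1H^-=H^+$ and (\ref{eq:orbits}).

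Now fix $g_1,\dots,g_p$ with $B_1H^-=H^+$. If $b\in B_1$ and $g\in H^-$ are independent and uniform, then $bg$ is uniform in $H^+$, and $\langle B_1,bg\rangle=\langle B_1,g\rangle$. Hence the conditional distribution of $B$ is unchanged if $g_{p+1},\dots,g_h$ are drawn from $H^-$ instead of $H^+$. This proves Step 1.

\smallskip
\emph{Step 2. There are a subgroup $B$ and a set $\F_2\subseteq\F_1$ such that (\ref{eq:orbits}) holds for all $H\in\F_2$, and}
\begin{equation}\label{eq:F2}
|\F_1|\le2\,(cs)^p\,(cD)^{h-p}\,|\F_2|.
\end{equation}

Choose a tuple uniformly from $\Sigma_{H_1}^{\,p}\times H_0^{\,h-p}$. For each $H\in\F_1$, it lies in $(H^+)^p\times(H^-)^{h-p}$ with probability at least $(cs)^{-p}(cD)^{-(h-p)}$, by (\ref{eq:indices}). The assertion follows from Step 1 by averaging.

\smallskip
\emph{Step 3. We have $|\F_2|\le m^{35\log(2c^3)}$.}

Let $H,H'\in\F_2$. Counting orbits on $G/H'$ gives
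$$o(B)-o(H^+)=\sum_{\omega\in G/H'}\Big(\frac1{|B\omega|}-\frac1{|H^+\omega|}\Big).$$
All terms are non-negative, since $B\le H^+$. At least $s$ points $\omega\in G/H'$ satisfy $|H'\omega|\le c$. These also satisfy $|B\omega|\le c$, since $B\le H'$. If each of them had $|H^+\omega|\ge2c$, the sum would be at least $s/(2c)$, contrary to (\ref{eq:orbits}). So there is a point $\omega$ with
$$|H'\omega|\le c\qquad\text{and}\qquad|H\omega|\le c\,|H^+\omega|<2c^2.$$

In the 2-orbit scheme, let $y_H$ denote the point $H\in G/H$. We have shown that $d(\omega,y_{H'})\le c$ and $d(\omega,y_H)<2c^2$. By (\ref{eq:triangle}), $d(y_H,y_{H'})<2c^3$. The points $y_H$ with $H\in\F_2$ are separated, so Proposition \ref{Prop:ball} proves Step 3.

\smallskip
It remains to collect the estimates. The constants implied below depend only on $u$. We have
$$p=\log D+O(1),\qquad h-p=\log r-\log s+O(1).$$
Therefore
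\begin{align*}
\log\big((cs)^p(cD)^{h-p}\big)&=\log D\cdot\log s+(\log r-\log s)\log D+O(\log m)\\
&=\log r\cdot\log D+O(\log m).
\end{align*}
Together with Proposition \ref{Prop:normalize}, (\ref{eq:F2}) and Step 3, this gives
$$\log n\le\log r\cdot\log(m/r)+\frac{\log^2m}u+O(\log m).$$
Since $1/u<\varepsilon/2$, the theorem follows.\hfill$\square$

\section{Construction of reduced $(m,n,r)$-schemes}\label{Section:examples}

Our examples are affine actions twisted by cocycles that are trivial on each cyclic subgroup. This is a known way of producing actions with equal characters (compare \cite{Perlis,BGG}).

\begin{lemma}\label{Lemma:affine}
Let a finite group $H$ act by automorphisms on a finite abelian group $A$, with $r$ orbits. Let $Z$ be a subgroup of $A$, fixed pointwise by $H$, such that $Z\subseteq(g-1)A$ for all $g\in H\setminus\{1\}$. Then $A\rtimes H$ has at least $|\Hom(H,Z)|/[A:Z]$ pairwise inequivalent transitive actions of degree $|A|$ and rank $r$ with the same permutation character.
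\end{lemma}

\begin{proof}
For $\phi\in\Hom(H,Z)$ let $(a,g)\in A\rtimes H$ act on $A$ by
$$x\mapsto gx+a+\phi(g).$$
This is a transitive action, and it has rank $r$ when $\phi=0$. The fixed points of $(a,g)$ are the solutions of $(g-1)x=-a-\phi(g)$. Since $\phi(g)\in(g-1)A$, their number does not depend on $\phi$.

An equivalence from the action for $\phi$ to that for $\phi'$ commutes with the translations, so it has the form $x\mapsto x+b$. Then $\phi'(g)=\phi(g)+(1-g)b$ for all $g$. The right-hand side depends on $b$ only modulo $Z$. So each equivalence class contains at most $[A:Z]$ of our actions.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{THM:examples}:}
(i) Let $Z$ be elementary abelian of order $2^t$, and let $\beta:\GF(2^b)\to Z$ be an additive surjection. Let the additive group $H$ of $\GF(2^b)$ act on $A=\GF(2^b)\oplus Z$ by
$$g\cdot(x,z)=(x,\,z+\beta(gx)).$$
The hypothesis of Lemma \ref{Lemma:affine} holds because $x\mapsto\beta(gx)$ is onto $Z$ for $g\neq0$. There are $2^t$ orbits with $x=0$ and one orbit for each $x\ne0$. So $r=2^b+2^t-1$, and the lemma gives $n\ge2^{bt-b}$. Finally,
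$$\log r\cdot\log(m/r)-\log m\le(b+1)t-(b+t)=b(t-1).$$

(ii) Let $A=\GF(2^t)[\xi]/(\xi^{2w})$. Let $H=1+\xi A$ act by multiplication, and put $Z=\xi^{2w-1}A$. Then $Z$ is fixed pointwise and lies in every non-zero ideal, so Lemma \ref{Lemma:affine} applies. The orbit of a non-zero element is determined by its lowest non-zero term. Hence $r=2w(2^t-1)+1\le2^t\log m$.

The kernel of the squaring map on $H$ is $1+\xi^wA$. Thus $|H/H^2|=2^{wt}$ and $|\Hom(H,Z)|=2^{wt^2}=m^{t/2}$. It follows that $n\ge m^{t/2-1}$, where $t\ge\log(r/\log m)$.\hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{COR:main}:}
(i) We have $\log r\cdot\log(m/r)\le\frac14\log^2m$. So the upper bound follows from Theorem \ref{THM:groups}, the degrees below $m_0$ being covered by Theorem \ref{THM:schemes}. For the lower bound, take $t=b=\lfloor\frac12\log m\rfloor$ in Theorem \ref{THM:examples}~(i).

(ii) Place the fields in a finite Galois extension of $\mathbb{Q}$ with group $G$. Two of them are isomorphic if and only if the actions of $G$ on their sets of embeddings are equivalent. They have the same zeta function if and only if these actions have the same character \cite[Theorem 1]{Perlis}. So the upper bound follows from (i). The groups used for the lower bound in (i) are $2$-groups. They are Galois groups over $\mathbb{Q}$, as is every finite solvable group by Shafarevich's theorem \cite[Chapter IX]{NSW}.

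The statement on schemes follows from (i) and Theorem \ref{THM:schemes}~(i).\hfill$\square$

\medskip
No bound for $n$ can depend on $r$ alone, as the following simple example shows.

\begin{example}
For each $n$ there is a group $G$ with $n$ inequivalent doubly transitive actions $\Omega_1,\dots,\Omega_n$ of some degree $v$ with the same character (see \cite{Cam} or \cite[Section 4]{HS}). For $i\ne j$, its two orbits on $\Omega_i\times\Omega_j$ have valencies $a$ and $v-a$, both at least $2$.

Let $r\ge2$, and let $G\wr S_{r-1}$ act on each $\Omega_i^{r-1}$ in product action. It has $r$ orbits on each $\Omega_i^{r-1}\times\Omega_j^{r-1}$. For $i\ne j$ their valencies are $\binom{r-1}la^l(v-a)^{r-1-l}\ge2$, where $0\le l\le r-1$. So we obtain a reduced $(v^{r-1},n,r)$-scheme. In particular, Problem 1 of \cite{HS}, which asks for reduced $(m,3,p)$-schemes with $p$ an odd prime, has a positive answer.
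\end{example}

The proof of Theorem \ref{THM:groups} uses group elements in an essential way. For arbitrary schemes we know only that the constant corresponding to that of Corollary \ref{COR:main} lies between $1/4$ and $2$.

\medskip
\noindent\textbf{Problem 1:} Does the inequality of Theorem \ref{THM:groups} hold for all reduced $(m,n,r)$-schemes?

\medskip
\noindent\textbf{Problem 2:} Let $0<\alpha<1/2$. For group actions of rank $m^{\alpha+o(1)}$, where between $\alpha/2$ and $\alpha(1-\alpha)$ is the upper limit of $\log n/\log^2m$?

\end{document}
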